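# Output Feedback Stabilization of Unknown Linear Systems with Event-triggered Sensors at the Minimal Data Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stabilization of a discrete-time linear plant observed by several sensors, each connected to the controller by a one-way link of fixed bit rate. Neither the sensors nor the controller know the system matrices, the order of the plant, or the size of the disturbances. For given rates, we construct one set of encoders and one controller that stabilize every plant which a model-based design can stabilize over the same links. These plants are characterized by one rate inequality for each group of sensors, with no restriction on the Jordan structure. The construction uses blocks of past output samples in place of the state, both to form the messages and to trigger changes of the quantizer range. We prove a bound on the state that is almost linear in the recent disturbances. It gives moment stability under unbounded and arbitrarily dependent noise, and a rescaled design attains any prescribed feasible decay rate.

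## 1. Introduction

The data-rate theorem says that a linear plant can be stabilized over a digital link exactly when the rate exceeds the sum of the logarithms of the moduli of its unstable eigenvalues. It was established for bounded disturbances in [22], for prescribed decay rates in [13], and for unbounded noise in [14]; see also [7] and the survey [16]. When no bound on the state is available, the range of the quantizer is adjusted online, as in [1]. The schemes that reach the threshold are built from the system matrices.

Much less is known when these matrices are unavailable. The rate conditions of [10, 17] assume known bounds on the uncertainty and become more demanding as those bounds grow. The adaptive scheme of [5] uses logarithmic quantizers, which have infinitely many levels. The closest recent work [8] stabilizes unknown plants with finite alphabets, using measurements of the whole state and sufficiently fine quantization. Without communication constraints, a search through a list of candidate controllers removes the need for a model [4, 9, 12]. To our knowledge, it has remained open whether a design that knows nothing about the plant can work at the rates of the data-rate theorem.

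A related gap appears when the outputs are measured at different places. Rate conditions of Slepian–Wolf type [19] were obtained in [11, 15, 21], for known plants and under structural hypotheses on the modes and the sensors. For unbounded noise, the conditions of [6] are tight under an assumption on the Jordan form and only sufficient without it.

This paper settles both questions. Our starting point is an idea of Tanwani, Prieur and Fiacchini [20]. They observed that the current output is a poor reference for an event function, whereas a sufficiently long block of past samples determines the state through a dead-beat relation. They used this to exclude accumulation of sampling times for a known plant. We use the fact that such a block bounds the state *even when the dead-beat relation is unknown*. The missing constant can be covered by a safety margin that grows slowly with the quantizer range. The controller can therefore test candidate control laws using only the norms of blocks of samples.

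We also borrow the search over candidates from [4, 9, 12], the principle of linear binning from [2], and the integer code from [3]. Signalling to a sensor through the plant appears in [18] for a known model. Here it is done without a model at the sensors, through the ratio of consecutive samples.

The contributions are as follows.

- A single design stabilizes every plant that can be stabilized over the given links. Ignorance of the model costs no rate.
- For a known or unknown plant with any number of sensors, the exact rate region is given by the inequalities (A3) below. No structural hypothesis and no return link are needed.
- The same design tolerates disturbances of unknown size, heavy-tailed noise and, for observable plants, small nonlinear or time-varying model errors. For comparison, the recent treatment of disturbances of unknown size in [23] proves input-to-state stability, but it uses a known model and a rate above the minimum.

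## 2. Problem Setup

The plant is

$$
x_{t+1}=Ax_t+Bu_t+w_t,\qquad y^i_t=C_ix_t+v^i_t,\quad i=1,\dots,N, \tag{1}
$$

where $t\ge0$, $x_t\in\mathbb R^n$, $u_t\in\mathbb R^{n_u}$ and $y^i_t\in\mathbb R^{p_i}$. We write $y_t$, $v_t$ and $C$ for the stacked quantities. The norm $|\cdot|$ is Euclidean, and logarithms are to base 2.

### 2.1 Information Pattern

Sensor $i$ has a link of rate $R_i>0$. At step $t$ this link offers $\lfloor R_i(t+1)\rfloor-\lfloor R_it\rfloor$ *slots*. Each slot carries one bit, computed from $y^i_0,\dots,y^i_t$. The controller computes $u_t$ from the bits received so far. The sensors receive no messages.

A *design* is a choice of these maps. Ours depends only on $n_u$, the $p_i$ and the $R_i$.

### 2.2 Admissible Plants

Let $O_i=\operatorname{col}(C_i,C_iA,\dots,C_iA^{n-1})$. For $S\subseteq\{1,\dots,N\}$, the states invisible to all sensors outside $S$ form the $A$-invariant subspace

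$$
\mathcal N_S=\bigcap_{i\notin S}\ker O_i ,
$$

where an empty intersection means $\mathbb R^n$. Let $h(S)$ be the sum of $\log\max\{1,|\lambda|\}$ over the eigenvalues of $A$ restricted to $\mathcal N_S$, counted with multiplicity. We call the plant *admissible* if the following hold.

**(A1)** The pair $(A,B)$ is stabilizable.

**(A2)** The pair $(A,C)$ is detectable.

**(A3)** For every nonempty $S$, we have $\sum_{i\in S}R_i>h(S)$.

For $N=1$, (A3) is the condition of the data-rate theorem. The classical volume argument [16] shows that none of these conditions can be weakened. All lemmas are proved in the Appendix.

**Lemma 1.** *Suppose that some design keeps $|x_t|$ below one constant for all $t$, all $|x_0|\le1$ and all disturbances with $|w_t|\le1$, $v_t=0$. Then the plant is admissible. This holds even if the design depends on the plant and the controller can send arbitrary messages to the sensors.*

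We measure the disturbances along a trajectory by any numbers $d_t\ge1$ such that

$$
|x_0|\le2^{d_0},\qquad \max\{|w_t|,|v_t|\}\le 2^{d_t}+\varepsilon\,(|x_t|+|u_t|). \tag{2}
$$

The case $\varepsilon=0$ describes additive noise, and $\varepsilon>0$ allows model errors. The design does not know the $d_t$.

## 3. Sensor Processing Units

Each sensor produces two streams. One consists of words formed at events (Section 3.2). The other reports the norms of consecutive blocks of samples (Section 3.3). Theorem 1 shows that suitable words, taken together, determine a prediction of the state.

Until the last step of the proof of Theorem 2, the analysis assumes that $(A,C)$ is observable.

### 3.1 Dead-beat Relations

Since $\ker O_i$ is $A$-invariant, for each $T$ there is a matrix $\Phi_i$ with

$$
\Phi_iO_i=O_iA^T. \tag{3}
$$

Thus $n$ samples of the free response determine the corresponding samples $T$ steps later. The next lemma is the form of the dead-beat relation of [20] that we need. Put $U_{s,t}=\max_{s\le r<t}\max\{|u_r|,2^{d_r}\}$, with $U_{s,s}=0$.

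**Lemma 2.** *There are $K\ge2$ and $\varepsilon_1\in(0,1]$, depending on the plant, such that (2) with $\varepsilon\le\varepsilon_1$ implies, for $0\le s\le t$,*

$$
|x_t|\le K^{t-s}\max\{|x_s|,U_{s,t}\}, \tag{4}
$$

$$
|x_s|\le K\max\{|y_s|,\dots,|y_{s+n-1}|,U_{s,s+n}\}. \tag{5}
$$

### 3.2 Event-triggered Encoding

A *query* assigns to each sensor $i$ two positive integers $\nu_i,L_i$, a rational matrix $F_i$ with $\nu_ip_i$ columns, and a rational vector $\theta_i$ with one entry for each row of $F_i$. There are countably many queries. Fix a list $\mathcal Q_1,\mathcal Q_2,\dots$ in which each occurs infinitely often.

Sensor $i$ has an *event* at step $t\ge1$ if $y^i_t$ and $y^i_{t-1}$ are nonzero and, for some integer $q\ge1$,

$$
\Big|\log\frac{|y^i_t|}{|y^i_{t-1}|}-2q\Big|<\frac12 . \tag{6}
$$

It then takes its parameters from $\mathcal Q_q$ and computes

$$
z_i=\left\lfloor \frac{F_i\operatorname{col}(y^i_{t-\nu_i},\dots,y^i_{t-1})}{|y^i_{t-1}|}\right\rfloor,
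\qquad
H_i(z_i)=\big\lfloor 2^{L_i}\operatorname{frac}(\theta_i^\top z_i)\big\rfloor . \tag{7}
$$

The floor acts componentwise, and samples at negative times are zero. Before the slots of step $t$ are used, the $L_i$-bit word $H_i(z_i)$ replaces the contents of the sensor's buffer. The buffer is initially empty.

### 3.3 Norm Reports

The slots of sensor $i$ are divided into consecutive *frames* $f=0,1,\dots$. Let $s_f$ be the step containing the first slot of frame $f$, and put $s_{-1}=0$. Frame $f$ carries the *report*

$$
m_f=\Big\lceil\log\max\big\{2,\ \max_{s_{f-1}\le s\le s_f}|y^i_s|\big\}\Big\rceil. \tag{8}
$$

We say that $m_f$ *covers* the samples in this maximum.

The report is written in the Elias code [3], that is, as $\lfloor\log m_f\rfloor$ zeros followed by the binary expansion of $m_f$. The $a$-th bit of this codeword occupies slot number $a^2$ of the frame. The frame ends with the last such bit, so it has $(2\lfloor\log m_f\rfloor+1)^2$ slots. Hence

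$$
s_0\le\lceil1/R_i\rceil,\qquad s_{f+1}-s_f\le\big\lceil(2\log m_f+1)^2/R_i\big\rceil. \tag{9}
$$

The other slots are *free*. They carry successive bits from the buffer, or zeros if it is empty. The Elias code is prefix-free, so the controller always knows which slots are free and where each frame ends.

**Remark 1 (Roles of the two streams).** If the input grows very fast, every output that depends on it grows by the same factors, up to a delay. Rule (6) therefore lets the controller select a query although the sensors do not know the gains of the plant. Noise may trigger unintended events, but these cannot corrupt the reports. Because of the spacing $a^2$, the reports use a vanishing fraction of the slots when the signals are large.

### 3.4 Recovery of the Predicted State

Let $\mathcal X_c$ be the controllable subspace, $\Pi$ the orthogonal projection onto it, and $\mathcal I$ the set of sensors with $O_i\mathcal X_c\ne\{0\}$. By (A1),

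$$
\|(I-\Pi)A^T\|\to0\quad\text{as }T\to\infty. \tag{10}
$$

By observability, we can fix $\Delta>0$ such that

$$
|O_i\xi|_\infty\le4\ \text{ for all } i\quad\Longrightarrow\quad\Delta|\xi|\le\tfrac18. \tag{11}
$$

A family of integer vectors $(z_i)_{i\in\mathcal I}$ is a *label* of $x$ if $|z_i-O_iA^Tx/\Delta|_\infty\le2$ for all $i\in\mathcal I$.

**Theorem 1.** *Assume that*

- *the plant is admissible and observable;*
- *$T$ is sufficiently large, and $L_i=\lfloor R_iT-T^{2/3}\rfloor$.*

*Then there are rational vectors $\theta_i$, $i\in\mathcal I$, with the following property. If $x$ and $x'$ lie in the unit ball and have labels satisfying $H_i(z_i)=H_i(z_i')$ for all $i\in\mathcal I$, then $|A^T(x-x')|\le1/8$.*

**Proof.** *Step 1 – Counting differences.* Let $\mathcal E=\{A^Te/\Delta:|e|\le2\}$. For nonempty $S\subseteq\mathcal I$, let $\mathcal Z_S$ consist of the families $(\zeta_i)_{i\in S}$ of nonzero integer vectors for which some $\xi\in\mathcal E$ satisfies

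$$
|\zeta_i-O_i\xi|_\infty\le4\quad(i\in S),\qquad |O_i\xi|_\infty\le4\quad(i\notin S).
$$

In this step, $c$ denotes constants independent of $T$. The second condition places $\xi$ within distance $c$ of some $\xi'\in\mathcal N_S$.

For each modulus $\lambda$ of an eigenvalue of $A$, let $P_\lambda$ be the real spectral projection for all eigenvalues of that modulus. It is a polynomial in $A$, so it preserves $\mathcal N_S$. Moreover,

$$
|P_\lambda\xi'|\le cT^n\max\{1,\lambda\}^T.
$$

The possible vectors $\xi'$ are therefore covered by

$$
\prod_\lambda\big(cT^n\max\{1,\lambda\}^T\big)^{\dim P_\lambda\mathcal N_S}
$$

unit balls. Each ball accounts for boundedly many families, so

$$
\#\mathcal Z_S\le c\,T^{n^2}2^{Th(S)}. \tag{12}
$$

*Step 2 – Choice of the $\theta_i$.* Draw the $\theta_i$ independently and uniformly from the unit cubes. If $\zeta_i$ is a nonzero integer vector, then $\theta_i^\top\zeta_i$ is uniform modulo 1. For a given family in $\mathcal Z_S$, the event

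$$
\operatorname{dist}(\theta_i^\top\zeta_i,\mathbb Z)\le2^{-L_i}\quad\text{for all }i\in S \tag{13}
$$

thus has probability $\prod_{i\in S}2^{1-L_i}$. By (12) and (A3), the sum of these probabilities over all $S$ and all families tends to zero. For large $T$, the parameters avoiding every event (13) form a nonempty open set. Choose a rational point in it.

*Step 3 – Decoding.* Let $x,x'$ be as in the statement, and put $\xi=A^T(x-x')/\Delta$ and $\zeta_i=z_i-z_i'$. For $i\in\mathcal I$ we have $|\zeta_i-O_i\xi|_\infty\le4$. For $i\notin\mathcal I$ and large $T$, (10) gives $|O_i\xi|_\infty\le4$.

Suppose that $S=\{i\in\mathcal I:\zeta_i\ne0\}$ is nonempty. Then $(\zeta_i)_{i\in S}\in\mathcal Z_S$, and equality of the words implies (13). This contradicts Step 2. Hence $S$ is empty, and (11) gives the result. $\square$

## 4. Control Processing Unit

The controller works in consecutive cycles. In each cycle it runs a finite routine, scaled by the current range. The reports determine the range and the routine for the next cycle.

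### 4.1 Routines

A *routine* of length $T$ is a finite table. For each step $0,\dots,T-1$ of a cycle, it gives a rational input vector as a function of the free bits received from each sensor at each earlier step of that cycle. To run it with *range* $\mu$ is to apply $\mu$ times these vectors.

A routine *fits* the plant if there is $\delta>0$ with the following property. Let the routine be run with $\mu\ge1$, starting at any time $s$ and after any history. If $|x_s|\le\mu$ and $|w_t|,|v_t|\le\delta\mu$ throughout the cycle, then $|x_{s+T}|\le\mu/2$.

**Lemma 3.** *Every admissible observable plant is fitted by some routine.*

There are countably many routines. Arrange them in a list $\mathcal R_1,\mathcal R_2,\dots$ such that $\mathcal R_j$ has length at most $j$ and entries of norm at most $2^j$. This can be done by inserting copies of the idle routine, which applies zero for one step.

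### 4.2 Event-triggered Update of the Range

The controller keeps two integers, initially $\ell=2$ and $k=1$. Let $\operatorname{ord}_2k$ be the exponent of the largest power of 2 dividing $k$. In each cycle the controller runs $\mathcal R_j$ with range $2^\ell$, where

$$
\boxed{\,j=\min\{1+\operatorname{ord}_2k,\ \lfloor\log\ell\rfloor\}.\,} \tag{14}
$$

When a cycle ends with step $t-1$, the reports completed during that cycle are *processed at time $t$*. Let $m$ be the largest of them, or $0$ if there is none. With $\phi(\ell)=\ell+\sqrt\ell$, the update is

$$
\boxed{\,(\ell,k)\leftarrow
\begin{cases}
(m+\lceil\sqrt m\rceil,\ k+1)&\text{if } m>\phi(\ell),\\
(\max\{\ell-1,2\},\ k)&\text{otherwise.}
\end{cases}} \tag{15}
$$

We call the first case an *alarm* at time $t$.

Write $\ell_t$ for the exponent in force at step $t$. A cycle starting at $s$ lasts at most $\log\ell_s$ steps. For $s\le t$,

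$$
\ell_s\le\ell_t+(t-s),\qquad \log|u_t|\le\ell_t+\log\ell_t\le\phi(\ell_t)+1. \tag{16}
$$

Every report processed at time $t$ is at most $\phi(\ell_t+1)$. We also use that $\phi$ is increasing and 2-Lipschitz on $[1,\infty)$.

### 4.3 Stability of the Closed Loop

The recent disturbances are measured by

$$
\beta_t=\Big(\max_{0\le s\le t}\{d_s^2-(t-s)\}\Big)^{1/2}\ge1 .
$$

A disturbance of size $2^d$ ceases to affect $\beta_t$ after $d^2$ steps.

**Theorem 2.** *Assume that*

- *the sensors follow (6)–(8) and the controller follows (14)–(15);*
- *the plant (1), of any order, is admissible.*

*Then the following hold.*

- *There is $c$, depending only on the plant and the design, such that every trajectory satisfying (2) with $\varepsilon=0$ obeys*

$$
|x_t|+|u_t|\le2^{\,\beta_t+c\sqrt{\beta_t}}\qquad(t\ge0). \tag{17}
$$

- *If $(A,C)$ is observable, the same is true for some $\varepsilon>0$ depending only on the plant and the design.*
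- *If $x_0,w_t,v_t$ are random, with arbitrary dependence and uniformly bounded moments of order $\eta'$, then $\sup_t\mathbb E(|x_t|+|u_t|)^\eta<\infty$ for every $0<\eta<\eta'$.*

Together with Lemma 1, this shows that our design stabilizes a plant if and only if some design does.

**Remark 2 (Trade-off between search and transients).** The first term in (14) returns to each index at regular intervals. The second permits long or high-gain routines only when the range is already large. An unsuitable routine then does little damage compared with the margin $\sqrt\ell$. The price of not knowing the plant is paid in the constant $c$, which can be extremely large.

**Proof of Theorem 2.** Suppose first that the plant is observable. By Lemma 3, some $\mathcal R_{j^*}$ fits it with a tolerance $\delta$. Consider a cycle of $\mathcal R_{j^*}$ that starts with $|x|\le\mu$ and has $2^{d_t}\le\mu$ throughout. By (4), its states, inputs and outputs are bounded by $G\mu$, for a constant $G\ge1$ valid for all $\varepsilon\le\varepsilon_1$. Set

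$$
\varepsilon=\min\{\varepsilon_1,\delta/(4G)\},\qquad \alpha^*=2+4\cdot2^{j^*}.
$$

Fix a time $\tau$, and define

$$
b_s=\sqrt{\max\{\beta_\tau,b_{\min}\}^2+\tau-s}\qquad(0\le s\le\tau).
$$

The constant $b_{\min}$ is chosen last, large enough for the estimates below. The constants $c_0,c_1,c_2$ do not depend on it. We have $d_s\le b_s$, and

$$
0\le b_s-b_{s'}\le(s'-s)/b_s\qquad(s\le s'\le\tau). \tag{18}
$$

We prove by induction on $t\le\tau$ that

$$
\ell_t\le b_t+\alpha^*\sqrt{b_t}+1, \tag{19}
$$

$$
\log|x_t|\le\max\{\phi(\ell_t),b_t\}+c_1\log^2b_t. \tag{20}
$$

Both hold at $t=0$. Assume that they hold before time $t$. Then $\ell_s\le2b_s$ and $\log|y_s|\le2b_s-1$ for $s<t$.

*Step 1 – Reports are recent.* Let $s\le s^+$ be consecutive starting times, either of cycles or of the frames of one sensor, with $s<t$. We claim that

$$
s^+-s\le c_0\log^2b_s\le b_s, \tag{21}
$$

where $c_0$ depends only on the rates.

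For cycles this follows from $\ell_s\le2b_s$. For frames we use induction on $f$, starting with the pair $s_{-1},s_0$. If (21) holds for $s_{f-1},s_f$ and $s_f<t$, then (18) gives $m_f\le2b_{s_{f-1}}\le2b_{s_f}+2$. Now (9) gives (21) for $s_f,s_{f+1}$.

By (18) and (21), moving back to a preceding starting time increases $b$ by at most 1. Three such moves from $t$ therefore span fewer than

$$
D_t=\lceil4c_0\log^2b_t\rceil
$$

steps. This has two consequences.

(a) Every sample taken at a time at most $t-D_t$ is covered by a report processed by time $t$.

(b) A report processed at time $t$ covers only samples taken in $[t-D_t,t-1]$.

To check them, let $t'$ be the start of the cycle containing $t-1$. For (a), we may assume $t\ge D_t$. The last frame $f$ starting before $t'$ then has $f\ge1$. The frames preceding it were processed by time $t'$, and they cover all samples up to $s_{f-1}>t-D_t$. For (b), a frame $f$ completed in the last cycle has $s_f<t$ and $s_{f+1}\ge t'$, so again $s_{f-1}>t-D_t$.

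The same argument gives (a) and (b) at all earlier times.

*Step 2 – Reports bound the state.* Put $s=t-D_t-n$, and suppose that $s\ge0$. By (a), the samples $y_s,\dots,y_{s+n-1}$ are covered by reports processed in $(s,t]$. By (16), these reports are at most $\phi(\ell_t)+2(t-s)$.

For $s\le r<t$, we also have $\log|u_r|\le\phi(\ell_t)+2(t-s)+1$ and $d_r\le b_t+1$. Inequality (5), followed by (4), yields (20) with a suitable $c_1$. If $s<0$, apply (4) from time $0$ and use $|x_0|\le2^{b_0}\le2^{b_t+1}$.

From (20) at earlier times, (16) and one step of (1), we obtain a further estimate. For some $c_2$ and all $r\ge0$ with $t-D_t\le r<t$,

$$
\max\{\log|x_t|,\ 1+\log|y_r|\}\le\max\{\phi(\ell_{t-1}),b_t\}+c_2\log^2b_t. \tag{22}
$$

This estimate, too, holds at all earlier positive times in place of $t$.

*Step 3 – Effect of one update.* At the start $s$ of a cycle, define

$$
\alpha_s=\max\{0,(\ell_s-b_s)/\sqrt{b_s}\}.
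$$

For $0\le\alpha\le\alpha^*+1$, (18) shows that $b+\alpha\sqrt b$ falls by at most 1 during a cycle. Hence an update without an alarm does not increase $\alpha$.

At an alarm at time $t$, (b) and (22) bound $m$ by the right-hand side of (22). Both $m$ and $\ell_{t-1}$ are then at most $2b_t$, and (15) gives

$$
\ell_t\le\max\{\ell_{t-1},b_t\}+3\sqrt{b_t}.
$$

Thus an alarm increases $\alpha$ by at most 4. These conclusions hold for every update up to time $t$.

*Step 4 – The fitting routine stops the growth.* Let $t_1<t_2\le t$ be consecutive alarms, and suppose that the first makes $1+\operatorname{ord}_2k=j^*$. We claim that $\alpha_s\le2$ at some cycle start $s\in[t_1,t_2)$.

Suppose not. Then $\ell_s>b_s+2\sqrt{b_s}$ at all these starts, and (14) selects $\mathcal R_{j^*}$ each time. The report $m$ causing the first alarm exceeds $\phi(\ell_{t_1-1})$. It also exceeds $b_{t_1}$, because $m+\lceil\sqrt m\rceil=\ell_{t_1}>b_{t_1}+2\sqrt{b_{t_1}}$. So (22) gives

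$$
\max\{\log|x_{t_1}|,\ 1+\log|y_r|\}\le m+c_2\log^2b_{t_1}\le\ell_{t_1}
\qquad(t_1-D_{t_1}\le r<t_1). \tag{23}
$$

Consider one of these cycles that starts at $s$ with $|x_s|\le\mu=2^{\ell_s}$. Its disturbances are at most

$$
2^{b_s}+2\varepsilon G\mu\le\big(2^{-2\sqrt{b_s}}+\delta/2\big)\mu\le\delta\mu .
$$

It therefore ends with $|x|\le2^{\ell_s-1}$. By (23) and induction, every cycle in $[t_1,t_2)$ starts with $|x|\le2^\ell$. Hence $|y_r|\le G2^{\ell_r}$ for $t_1\le r<t_2$.

By (b), a report processed at $t_2$ covers only times $r\ge t_2-D_{t_2}\ge t_1-D_{t_1}$. We use the last bound for $r\ge t_1$ and (23) for $r<t_1$. Together with (16), they show that the report is at most

$$
\ell_{t_2-1}+D_{t_2}+\log G+1\le\phi(\ell_{t_2-1}).
$$

There is no alarm at $t_2$, a contradiction.

Now let $t_0\le t$ be the last cycle start with $\alpha_{t_0}\le2$. It exists because $\alpha_0=0$. Any $2^{j^*}$ consecutive values of $k$ include one with $1+\operatorname{ord}_2k=j^*$. By the claim, there are at most $2^{j^*}$ alarms in $(t_0,t]$. Step 3 then gives $\alpha\le\alpha^*$ at the start of the cycle containing $t$, and (19) follows. This completes the induction.

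By (16), (19) and (20),

$$
|x_s|+|u_s|\le2^{\,b_s+c'\sqrt{b_s}}\qquad(0\le s\le\tau) \tag{24}
$$

for a constant $c'$. At $s=\tau$ this implies (17), since $\beta_\tau\ge1$ and $b_{\min}$ is a constant.

*Step 5 – Detectable plants.* Let $\varepsilon=0$. Write $x=(x^o,x^u)$ in orthonormal coordinates, with $x^u$ in the unobservable subspace. The subsystem $x^o$ is observable and produces the same outputs. It is admissible because the removed eigenvalues have modulus less than 1. (If it has dimension zero, the idle routine fits.) Thus (24) holds for $x^o$ and $u$.

The component $x^u$ solves a Schur stable system driven by $x^o$, $u$ and $w$. For large $b_{\min}$,

$$
b_s+c'\sqrt{b_s}\le b_\tau+c'\sqrt{b_\tau}+(\tau-s)/b_{\min}.
$$

The variation of constants formula is then dominated by a convergent geometric series, and (17) follows for the whole state.

*Step 6 – Moments.* Choose the smallest $d_t\ge1$ satisfying (2) with $\varepsilon=0$, so that $\sup_t\mathbb E\,2^{\eta'd_t}<\infty$. Fix $\eta''\in(\eta,\eta')$. An index $s$ attaining the maximum in $\beta_t$ has $\beta_t\le d_s$ and $d_s\ge\sqrt{t-s}$. By (17), for a constant $c''$,

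$$
(|x_t|+|u_t|)^\eta\le c''2^{\eta''\beta_t}
\le c''\sum_{s=0}^t2^{\eta'd_s}\,2^{-(\eta'-\eta'')\sqrt{t-s}} .
$$

The expectation of the right-hand side is bounded uniformly in $t$. $\square$

### 4.4 Convergence to the Origin

Without noise, Theorem 2 gives an ultimate bound but not convergence. Convergence follows from a rescaling.

**Corollary 1.** *Let $\omega_t>0$ and $\omega_{t+1}/\omega_t\to\rho\in(0,1]$. Let the sensors operate on $y^i_t/\omega_t$, and multiply the controller's output by $\omega_t$. If $(A/\rho,B/\rho,C_1,\dots,C_N)$ is admissible and $w_t,v_t=O(\omega_t)$, then $x_t=O(\omega_t)$.*

**Proof.** For the observable subsystem, the variables $\tilde x_t=x^o_t/\omega_t$ and $\tilde u_t=u_t/\omega_t$ satisfy

$$
\tilde x_{t+1}=\frac{\omega_t}{\omega_{t+1}}(A^o\tilde x_t+B^o\tilde u_t)+\frac{w^o_t}{\omega_{t+1}} .
$$

This is the plant $(A^o/\rho,B^o/\rho)$, with disturbances that satisfy (2) for any given $\varepsilon>0$, a constant $d_t$, and all large $t$. Enlarging the constant covers the finitely many earlier times. By Theorem 2, $\tilde x$ and $\tilde u$ are bounded. The unobservable modes have modulus less than $\rho$ and are driven by signals of order $\omega_t$, so $x^u_t=O(\omega_t)$ as well. $\square$

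With $\omega_t=2^{-\sqrt t}$, one design drives every admissible noise-free plant to the origin. With $\omega_t=\rho^t$ and $N=1$, we recover the rate condition of [13] without knowledge of the plant.

## 5. Illustrative Example

Take $a>1$, $\gamma\ne0$ and

$$
A=aI_2,\quad B=I_2,\quad C_1=[1\ \ 0],\quad C_2=[0\ \ 1],\quad C_3=[1\ \ \gamma].
$$

The three unobservable subspaces are distinct lines. No choice of coordinates makes each sensor observe one of two decoupled modes.

We have $h(S)=0$, $\log a$ or $2\log a$ according as $S$ has one, two or three elements. Condition (A3) becomes

$$
R_i+R_{i'}>\log a\quad(i\ne i'),\qquad R_1+R_2+R_3>2\log a .
$$

With one bit per step on each link, the plant is stabilized exactly when $a<2\sqrt2$. Any two of the sensors alone would require $a<2$.

If $\gamma=0$, only the second sensor sees the second coordinate, and the threshold is $a<2$. The same encoders and controller attain both thresholds, without being told $a$, $\gamma$ or the order of the plant.

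## 6. Conclusions

The rates needed to stabilize a linear plant from distributed sensors are the same whether or not its model is known. The result concerns existence. Our sensors store their past samples, the search over routines is exhaustive, and we have no useful estimate of $c$ in (17). It would be of interest to obtain moderate transients for plants of bounded order, and to combine the noise bound of Theorem 2 with noise-free convergence in a single design. Noisy links and several separate controllers also remain to be treated.

## Appendix A. Proofs of Lemmas

**Proof of Lemma 1.** An uncontrollable mode of modulus at least 1 can be driven to infinity by a bounded disturbance, so (A1) holds.

Suppose that (A2) or (A3) fails. Then there are a set $S$, possibly empty, and a nonzero invariant subspace $V\subseteq\mathcal N_S$ such that

$$
h_V:=\log\big|\det(A|_V)\big|\ge\sum_{i\in S}R_i.
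$$

Take $x_0=0$ and $w_t\in V$. Let $\xi_t\in V$ be the part of $x_t$ due to the disturbances. The sensors outside $S$ do not see $\xi_t$. By induction on time, the bits sent by the sensors in $S$ determine all inputs, and hence $x_t-\xi_t$.

Fix a history of these bits before step $t$. Let $\Xi_t$ be the closure of the set of compatible values of $\xi_t$, and put $\varrho_t=\operatorname{vol}_V(\Xi_t)^{1/\dim V}$. Let $e_t$ be the number of bits sent by $S$ at step $t$. For some value of these bits, the compatible part of $\Xi_t$ is nonempty and its closure has at least a fraction $2^{-e_t}$ of the volume.

The disturbance $w_t$ is still free in the unit ball of $V$. The Brunn–Minkowski inequality therefore gives, along a suitable history,

$$
\varrho_{t+1}\ge2^{(h_V-e_t)/\dim V}\varrho_t+\kappa
$$

with a constant $\kappa>0$. Since $\sum_{s\le r<t}e_r\le h_V(t-s)+N$, we get $\varrho_t\ge\kappa2^{-N}t$. But $\Xi_t$ lies in a translate of a fixed ball, a contradiction. $\square$

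**Proof of Lemma 2.** For $\varepsilon\le1$,

$$
|x_{t+1}|\le(\|A\|+1)|x_t|+(\|B\|+1)|u_t|+2^{d_t}.
$$

This gives (4) with $K_0=\|A\|+\|B\|+3$.

The vector $\operatorname{col}(y_s,\dots,y_{s+n-1})$ is the observability matrix times $x_s$, plus a fixed linear function of the inputs and disturbances in this window. Applying a left inverse and using (2) and (4), we find

$$
|x_s|\le K_1\Big(\max_{s\le r<s+n}|y_r|+U_{s,s+n}+\varepsilon K_0^n\max\{|x_s|,U_{s,s+n}\}\Big).
$$

Choose $\varepsilon_1\le1$ with $\varepsilon_1K_1K_0^n\le1/2$, and absorb the term containing $|x_s|$ on the left. $\square$

**Proof of Lemma 3.** Number the steps of the cycle $0,\dots,T-1$, and put $x=x_0/\mu$, so that $|x|\le1$.

Choose a rational vector $e$ outside the finitely many proper subspaces

$$
\{e:C_iA^rBe=0\ \text{ for all } r\},\qquad i\in\mathcal I.
$$

For $i\in\mathcal I$, let $r_i\le n$ be the least positive integer with $g_i=C_iA^{r_i-1}Be\ne0$.

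We choose, in this order, a large $T$, a large odd integer $Q$, a query $\mathcal Q_q$ with $2q\ge Q$, the final inputs, and a small $\delta\le1$. The integer $T$ must satisfy Theorem 1, the bound $\|(I-\Pi)A^T\|\le1/8$, and the slot count below.

*The pilot input.* Apply $u_t=0$ for $t<n$. For $n\le t<T-n$, apply $u_t=\mu2^{\pi_t}e$, where

$$
\pi_n=Q,\qquad\pi_{n+1}=Q+2q,\qquad\pi_t=\pi_{t-1}+Q\quad(t\ge n+2).
$$

Each pilot amplitude is at least $2^Q$ times $\mu$ and at least $2^Q$ times every earlier amplitude. Hence, for $i\in\mathcal I$,

$$
|y^i_t|=\mu\,2^{\pi_{t-r_i}}|g_i|\,\big(1+O(2^{-Q})\big)
\qquad(n+r_i\le t<T-n). \tag{25}
$$

The implied constant depends on the plant, $e$ and $T$, but not on $Q$ or $q$.

For large $Q$, sensor $i$ has an event with index $q$ at step $\sigma_i=n+r_i+1$. Since $Q$ is odd, it has no further event before step $T-n$. Any earlier contents of its buffer are overwritten at $\sigma_i$.

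*The query.* Take $\theta_i$ and $L_i$ from Theorem 1, and let $\nu_i=\sigma_i$. Let $F_i$ act only on the first $n$ samples of the cycle, by a rational approximation of $2^Q|g_i|\Phi_i/\Delta$. For sensors outside $\mathcal I$, choose any parameters.

These first $n$ samples equal $\mu(O_ix+O(\delta))$. By (3), and by (25) at step $\sigma_i-1$, the vector inside the first floor in (7) is within 1 of $O_iA^Tx/\Delta$ in the maximum norm. This requires only that $Q$ be large, the approximation close, and $\delta$ small. Thus $(z_i)_{i\in\mathcal I}$ is a label of $x$.

The query just described does not depend on its position $q$ in the list. It occurs infinitely often, so we can take $2q\ge Q$.

*Delivery.* Since $\mu\ge1$, (25) shows that a frame starting in $[\sigma_i,T-n)$ has a report of at least $Q+\log|g_i|-1$. For large $Q$, such a frame has more than $R_iT+1$ slots. At most two frames therefore meet this interval.

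Each of them has at most $\sqrt{R_iT+1}+1$ report slots in the interval. The number of free slots is thus at least

$$
R_i(T-3n-1)-1-2\big(\sqrt{R_iT+1}+1\big),
$$

which exceeds $L_i$ for large $T$. The controller reads $H_i(z_i)$ from the first $L_i$ free bits sent from step $\sigma_i$ onward.

*The final inputs.* For each family of words that arises from a label of a point in the unit ball, fix one such point $\hat x$. For other families use $\hat x=0$. By Theorem 1, $|A^T(x-\hat x)|\le1/8$.

Let $\mu x^p$ be the contribution of the pilot to $x_T$. The vector $x^p$ is fixed and lies in $\mathcal X_c$. The last $n$ inputs can contribute any vector of $\mathcal X_c$. Choose rational table entries whose contribution, divided by $\mu$, is within $1/8$ of $-x^p-\Pi A^T\hat x$. Then

$$
\frac{|x_T|}{\mu}\le|A^T(x-\hat x)|+|(I-\Pi)A^T\hat x|+\tfrac18+O(\delta)\le\tfrac12
$$

for small $\delta$. $\square$
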